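# A short proof of the classification of dual reflection groups in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzaglo and Rogalski classified the finite nonabelian groups that grade a three-dimensional Artin–Schelter regular algebra with regular identity component. We give a short proof that needs no computer calculation. The main observation is that the identity component is generated by normal elements, one for each generator of the algebra. This excludes the cubic algebras and all three-term relations at once. A single argument with lattice paths then determines the groups in every remaining case. We also recover the classification of all nonabelian gradings.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic zero. *Regular* means Artin–Schelter regular, and $A$ denotes a regular algebra generated by $V=A_1$. A grading of $A$ by a group $G$ is assumed to refine the $\mathbb N$-grading and to be faithful, meaning that its support generates $G$. A finite grading group is a *dual reflection group* if the identity component $A_e$ is regular.

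We call the elements of a $G$-homogeneous basis of $V$ *letters*, and their products *words*. The $\mathbb N$-degree is called *length*. The $G$-degree of $w$ is called its *degree* and written $\bar w$. The letters $x,y,z$ have degrees $a,b,c$. We write $u\doteq v$ for equality up to a nonzero scalar.

### The theorems

In the following presentations $p=\pm1$, $\varepsilon\in\{0,1\}$ and $q\in\Bbbk^\times$.

| Type | Relations | Conditions |
|---|---|---|
| Q1 | $x^2-y^2+\varepsilon z^2=0,\quad zx=qxz,\quad zy=pq\,yz$ | $q^2=1$ if $\varepsilon=1$ |
| Q2 | $xy+pyx+\varepsilon z^2=0,\quad zx=qyz,\quad zy=qxz$ | $q^2=p$ if $\varepsilon=1$ |
| Q3 | $x^2+py^2+\varepsilon z^2=0,\quad zx=qyz,\quad zy=qxz$ | $q^2=p$ if $\varepsilon=1$ |
| Q4 | $x^2+py^2+\varepsilon z^2=0,\quad zx=yz+qxy,\quad zy=xz-pq\,yx$ | $q=1$ if $\varepsilon=0$; $p=1\ne q^2$ if $\varepsilon=1$ |
| Q5 | $x^2+qyz=y^2+qzx=z^2+qxy=0$ | |
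| C1 | $xy^2+qy^2x=x^2y+pq\,yx^2=0$ | |
| C2 | $x^3+xy^2+y^2x=x^2y+pyx^2=0$ | |
| C3 | $qx^3+xy^2+y^2x=qy^3+x^2y+yx^2=0$ | |
| C4 | $x^3+qyxy=y^3+qxyx=0$ | |

**Theorem A** ([BR, Theorem 1.2], with its converse). *Let $A$ have dimension three and be graded by a finite nonabelian group $G$. Then $A_e$ is regular if and only if, for a suitable choice of letters, $A$ is of type Q1, Q2 or Q3 with $\varepsilon=0$, or of type Q5, and $G=\langle a,b,c\rangle$ has the corresponding presentation below. In that case $A_e$ is a skew polynomial ring on the listed generators.*

| Type | $G$ | Defining relations | Order | Generators of $A_e$ |
|---|---|---|---|---|
| Q1 | $\Gamma_n\times\mathbb Z_m$ | $a^2=b^2,\ ca=ac,\ cb=bc,\ (ab)^n=c^m=e$ | $4n^2m$ | $(xy)^n,(yx)^n,z^m$ |
| Q2 | $\mathbb Z_n^2\rtimes\mathbb Z_{2m}$ | $ab=ba,\ ca=bc,\ cb=ac,\ a^n=b^n=c^{2m}=e$ | $2n^2m$ | $x^n,y^n,z^{2m}$ |
| Q3 | $\Gamma_n\rtimes\mathbb Z_{2m}$ | $a^2=b^2,\ ca=bc,\ cb=ac,\ (ab)^n=c^{2m}=e$ | $8n^2m$ | $(xy)^n,(yx)^n,z^{2m}$ |
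| Q5 | $\Delta_n$ | $a^2=bc,\ b^2=ca,\ c^2=ab,\ (acb)^n=e$ | $27n^3$ | $(xzy)^n,(yxz)^n,(zyx)^n$ |

*Here $m,n\ge1$, with $n\ge2$ in the first two rows, and all these groups occur. A cubic regular algebra of dimension three has no nontrivial dual reflection group, abelian or not.*

**Theorem B** ([BR, Theorem 1.1]). *If $A$ has dimension three and is graded by a nonabelian group $G$, then for a suitable choice of letters it has one of the presentations Q1–Q5 or C1–C4. Thus $G$ is a quotient of the maximal grading group of that presentation, obtained by equating the words within each relation. Conversely, all these algebras are regular and have nonabelian gradings.*

**Names used in [BR].** Type Q5 is the Sklyanin algebra $S_{q,0,1}$. Types C1–C4 are $\mathcal F_q^\pm,\mathcal G^\pm,\mathcal H_q,\mathcal I_q$. The others are as follows.

- For $\varepsilon=0$, passing to the generators $x+y,\ x-y,\ z$ turns Q1 ($p=1$), Q2 ($p=-1$) and Q3 ($p=-1$) into the skew polynomial rings $A_{-1,q,q}$, $A_{1,q,-q}$ and $A_{-1,q,-q}$. For $\varepsilon=1$ these three types are rescalings of $\mathcal E^\pm$, $\mathcal D$ and $\mathcal B$.
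- Up to rescaling $z$, the same substitution turns Q1 ($p=-1$) into Q2 ($p=1$), and the generators $x+y,\ \sqrt{-1}(x-y),\ z$ turn Q3 ($p=1$) into Q1 ($p=-1$). All three present $A_{-1}[z;\sigma_q]$ if $\varepsilon=0$, and $\mathcal A$ if $\varepsilon=1$.
- Type Q4 gives $A_{-1}[z;\sigma,\delta]$ and $A_{-1}[z;\tau,\partial]$ if $\varepsilon=0$. If $\varepsilon=1$, it gives $\mathcal C_q$ after $y\mapsto-y$.

This accounts for the six quadratic families, seven exceptional quadratic algebras, four cubic families and two exceptional cubic algebras of [BR].

### Previous work

Dual reflection groups were introduced by Kirkman, Kuzmanovich and Zhang [KKZ]. Crawford settled dimension two [C1]. Chen, Kirkman and Zhang showed that noetherian graded down-up algebras have none [CKZ].

To my knowledge, the only previous proof of Theorem A is that of [BR]. It first proves Theorem B and then treats the resulting algebras by separate methods:

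- the cubic algebras, by adapting three arguments from [CKZ];
- the algebras with three-term relations, through the covariant ring or by reduction to a cubic subalgebra;
- the Ore extensions, by reduction to [C1] and to the Shephard–Todd–Chevalley theorem for skew polynomial rings;
- the Sklyanin algebras, by an analysis of their grading group, a Macaulay2 computation, and Stephenson's bound on the number of generators of a regular algebra.

Crawford [C2], building on Dehornoy [D], has since constructed dual reflection groups from every finite nondegenerate involutive solution of the Yang–Baxter equation. That construction concerns existence, whereas Theorem A also asserts that the list is complete.

### What is new

Theorems A and B are due to Buzaglo and Rogalski. The contribution here is a simpler proof.

1. Lemma 1 replaces all the nonexistence arguments above. It holds in every dimension. It also proves the binomial conjecture [BR, Conjecture 1.4] for quadratic noetherian regular domains with $\operatorname{GKdim}A=\dim A_1$.
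2. Section 5 finds all four families of groups, their orders and their invariant rings by one argument. None of the auxiliary results or computations just listed is used.
3. To find the relations we keep the idea from [BR] of rotating the words of the superpotential. Their separate coefficient computations for Q1–Q4 are replaced by one identity, (2) below.

The map $\Phi$ in Section 5 is the standard representation of a monoid of $I$-type [GV, ESS], and the finite quotients are variants of those in [D, C2]. For type Q5, [BR, §6.2] already uses $\Phi$ to detect indecomposable invariants. Everything we need about $\Phi$ is proved here.

## 2. Quoted results

Besides the standard regularity of skew polynomial rings and of graded Ore extensions of regular algebras, we use three published facts. All three are also used in [BR].

**(F1)** [AS, Theorem 1.5; ATV1; ATV2] If $A$ has dimension three, it is a noetherian domain $\Bbbk\langle V\rangle/(W)$ of GK-dimension 3. Either it is *quadratic*, with $W\subset V^2$, $\dim V=\dim W=3$ and Hilbert series $(1-t)^{-3}$, or it is *cubic*, with $W\subset V^3$ and $\dim V=\dim W=2$. In the free algebra, $VW\cap WV$ is spanned by one element $\omega$. If we write
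$$\omega=\sum_s s\,r_s=\sum_s r'_s\,s,\tag{1}$$
with $s$ running over a basis of $V$, then $(r_s)$ and $(r'_s)$ are bases of $W$.

**(F2)** [ATV1, Theorem 1] Conversely, suppose that $V,W$ have one of these two shapes and that (1) holds for two bases of $W$. Write any basis of $W$ as $\sum_tM_{st}\,t$. If the matrix $M$ has rank at least 2 everywhere on $\mathbb P^2$ (quadratic case), or vanishes nowhere on $\mathbb P^1\times\mathbb P^1$ (cubic case), then $\Bbbk\langle V\rangle/(W)$ is regular of dimension three.

**(F3)** [KKZ, Theorem 0.3(1)] If $A$ is a noetherian domain with dual reflection group $G$, there are homogeneous elements $f_g$, with $f_e=1$, such that $A_g=f_gA_e=A_ef_g$ for all $g\in G$.

## 3. One invariant for each letter

**Lemma 1.** *Let $A$ be a noetherian regular domain on $d$ letters, with dual reflection group $G$, and put $R=A_e$. Suppose that at most one letter has degree $e$. Then:*

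1. *$sR=Rs$ for every letter $s$.*
2. *$\operatorname{GKdim}A\le d$.*
3. *If $\operatorname{GKdim}A=d$, then $\dim R_+/R_+^2=d$, and any two words occurring in a $G$-homogeneous quadratic relation are proportional in $A$.*

*Proof.* (1) If $\bar s\neq e$, then $f_{\bar s}$ has positive length and divides $s$. So $s\doteq f_{\bar s}$ and $sR=Rs$. In particular, the letters have distinct degrees.

If $\bar t=e$ for a letter $t$, then $R_1=\Bbbk t$. So $sR=Rs$ gives $st\doteq ts$ for every other letter $s$. Since $R$ is spanned by words, $tR=Rt$.

(2) Put $P_s=s\,f_{\bar s^{-1}}$. By (1) and (F3), this is a normal element of $R$. Taking components of degree $e$ in $A_+=\sum_s sA$ gives
$$R_+=\sum_s sA_{\bar s^{-1}}=\sum_sP_sR .$$
Hence the $d$ elements $P_s$ generate $R$.

An algebra generated by normal homogeneous elements $P_1,\dots,P_k$ of positive length is spanned by the monomials $P_1^{i_1}\cdots P_k^{i_k}$. To see this, reduce modulo $P_1$ and use induction on $k$ and on length. Since $A=\sum_gf_gR$, it follows that $\operatorname{GKdim}A\le k$ whenever $k$ of the $P_s$ generate $R$.

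(3) By the last sentence, no proper subfamily of the $P_s$ generates $R$. So they form a basis of $R_+/R_+^2$.

Consider the words of length two and degree $g$. If $g\ne e$, they lie in the length-two part of $f_gR$. This space has dimension at most one, because $f_g$ has positive length and $\dim R_1\le1$. So the words are proportional (compare [BR, §5.1]).

If $g=e$, each letter $s$ begins at most one such word. That word is a multiple of $P_s$ if $\bar s\ne e$, and is the nonzero element $s^2\in R_+^2$ if $\bar s=e$. These words are linearly independent, so there is no quadratic relation of degree $e$. ∎

A nontrivial grading of a cubic algebra has at most one letter of degree $e$. If $A_e$ were regular, part (2) would give $3\le2$. **This proves the last assertion of Theorem A.**

## 4. The quadratic relations

**Proposition 2.** *A quadratic $A$ of dimension three, graded by a nonabelian group, has one of the presentations Q1–Q5 in suitable letters. Its three relations have distinct degrees.*

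### Three rules

The grading lifts to $\Bbbk\langle V\rangle$, and $W$ is a graded subspace. So $\omega$, which spans $VW\cap WV$, is homogeneous of some degree $h$.

The letters have distinct degrees. Indeed, put $U=\Bbbk x+\Bbbk y$ and suppose $a=b$, so that $ac\ne ca$. Then $Uz$ and $zU$ are full homogeneous components of $V^2$, and neither contains a nonzero relation because $A$ is a domain. Thus $W\subset U^2+\Bbbk z^2$ and $\omega\in U^3+\Bbbk z^3$. This gives $r_z\in\Bbbk z^2$, which is impossible.

The $r_s$ therefore have distinct degrees $\bar s^{-1}h$, and every homogeneous element of $W$ is a multiple of one of them. Since $r'_s$ has degree $h\bar s^{-1}$, there are a permutation $\tau$ of the letters and scalars $\lambda_s\ne0$ with
$$r_{\tau(s)}=\lambda_sr'_s,\qquad \overline{\tau(s)}=h\bar sh^{-1}.$$
So the coefficient of $\tau(s)w$ in $\omega$ is $\lambda_s$ times that of $ws$. The set $T$ of words occurring in $\omega$ obeys three rules.

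- **(R1)** $T$ is stable under the *rotation* $ws\mapsto\tau(s)w$. By iteration, it is stable under applying $\tau$ to every letter.
- **(R2)** No two words of $T$ differ in exactly one position, by cancellation in $G$.
- **(R3)** Each letter begins at least two words of $T$, since $A$ is a domain.

### The support

**$\tau$ is not a 3-cycle.** Otherwise identify the letters with $\mathbb Z/3$ so that $\tau(i)=i+1$. Attach to a word $(i,j,l)\in T$ its differences $(d_1,d_2)=(j-i,\,l-j)$. By translation invariance and (R2), the first difference of a word of $T$ determines the second. The next two rotations have differences $(d_0,d_1)$ and $(d_2,d_0)$, where $d_0=i-l-1$. Hence $d_0,d_1,d_2$ are all equal or all distinct. In both cases their sum is $0$ in $\mathbb Z/3$, whereas by definition it is $-1$.

**Suppose $\tau$ is a transposition,** say $(x\,y)$. By (R1) and (R2), no word of $T$ has exactly two $z$'s. The words without $z$ form two rotation orbits: $\{xyx,yxy\}$, and an orbit containing $xxx$ and $yxx$, which (R2) excludes. The words with exactly one $z$ form the two orbits
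$$O=\{zxx,\,yzx,\,yyz,\,zyy,\,xzy,\,xxz\},\qquad O'=\{zxy,\,xzx,\,yxz,\,zyx,\,yzy,\,xyz\}.$$
By (R3), one of these lies in $T$. By (R2), $O'$ is incompatible with both $O$ and $xyx$. So $T\setminus\{zzz\}$ is $O'$, $O$ or $O\cup\{xyx,yxy\}$.

**Suppose $\tau=1$ and some word of $T$ has three distinct letters,** say $xyz$. Every word with exactly two distinct letters has a rotation beginning with $xy$, $yz$ or $zx$, so (R2) excludes it. Also $xzy\notin T$, since comparing its rotations with those of $xyz$ would make $a,b,c$ commute. By (R3), all three cubes lie in $T$, so every $\lambda_s=1$. After rescaling the letters,
$$\omega=x^3+y^3+z^3+q(xyz+yzx+zxy).$$
This is type Q5.

**Suppose $\tau=1$ and no word of $T$ has three distinct letters.** Note that $h$ is central. If two letters occur together in a word of $T$, their degrees commute, as one sees by comparing the rotations $sst$ and $sts$. By (R3), each letter occurs together with another. So some letter, say $z$, occurs with each of the other two, and $c$ is central.

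Then $ab\ne ba$, so no word of $T$ contains both $x$ and $y$. Also $xzz\notin T$, since otherwise $a=hc^{-2}$ would be central. Hence $xxz\in T$ by (R3), and $xxx\notin T$ by (R2). The same holds for $y$. So $T\setminus\{zzz\}$ consists of the rotations of $xxz$ and $yyz$.

### The coefficients

Outside type Q5, we have shown that $\tau(z)=z$ and that the relations are, up to scalars,
$$\rho_s=zs-\sigma(s)z-\delta(s)\quad(s=x,y),\qquad r=F+\varepsilon z^2\doteq r_z .$$
Here $\sigma\in GL(U)$ and $\varepsilon\in\Bbbk$, and one of the following holds for some $p\ne0$:

- (i) $F=x^2+py^2$, $\sigma$ is diagonal, and $\delta=0$;
- (ii) $F=xy+pyx$, $\sigma$ is antidiagonal, and $\delta=0$;
- (iii) $F=x^2+py^2$, $\sigma$ is antidiagonal, $\delta(x)=\gamma xy$ and $\delta(y)=\gamma'yx$.

The algebra $\Bbbk\langle V\rangle/(\rho_x,\rho_y)$ is the Ore extension $\Bbbk\langle x,y\rangle[z;\sigma,\delta]$ of the free algebra. In it, (1) reduces to $zr_z=r'_zz$, so $zr=\lambda rz$ for some $\lambda\neq0$. Comparing powers of $z$ gives
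$$\sigma(F)=\lambda F,\qquad\delta(F)=0,\qquad\varepsilon=\lambda\varepsilon.\tag{2}$$

In case (i), rescale $y$ so that $F=x^2-y^2$. Both eigenvalues of $\sigma$ have square $\lambda$. Rescaling $z$ so that $\varepsilon\in\{0,1\}$ gives Q1.

In cases (ii) and (iii), rescale $y$ so that $\sigma(x)=qy$ and $\sigma(y)=qx$. Then (2) gives $p^2=1$ and $\lambda=pq^2$. If $\delta=0$, rescaling $z$ gives Q2 or Q3. If $\delta\ne0$, the equation
$$0=\delta(F)=(\gamma+pq\gamma')\,xyx+(q\gamma+p\gamma')\,yxy$$
gives $\gamma'=-pq\gamma$ and $q^2=1$. Replacing $y$ by $-y$ if necessary, take $q=1$, so that $\lambda=p$. If $\varepsilon=0$, rescale $z$ to make $\gamma=1$. Otherwise $p=1$, and we rescale $z$ to make $\varepsilon=1$.

Renaming $\gamma$ as $q$ gives Q4. The case $\varepsilon=q^2=1$ cannot occur, because then $(x-y+qz)^2=r+q\rho_x-q\rho_y$ vanishes in $A$. This proves Proposition 2. ∎

## 5. Proof of Theorem A

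Suppose that $G$ is a nonabelian dual reflection group for a three-dimensional $A$. At least two letters have nontrivial degree, so Lemma 1 applies, and $A$ is quadratic.

None of the relations in Proposition 2 can have three terms. Otherwise Lemma 1(3) would make two of those terms proportional, giving a second independent relation of the same degree. So $A$ has type Q1, Q2 or Q3 with $\varepsilon=0$, or type Q5. It remains to find the nonabelian dual reflection groups of these four presentations.

### Words as lattice paths

Let $S_3$ permute the letters, and hence the basis $\mathbf e_x,\mathbf e_y,\mathbf e_z$ of $\mathbb Z^3$. Assign to each letter $s$ a permutation $\pi_s$ as follows. The last two columns are explained below.

| Type | $\pi_x=\pi_y$ | $\pi_z$ | Axis words for $x,y,z$ | Admissible triples |
|---|---|---|---|---|
| Q1 | $(x\,y)$ | $1$ | $(xy)^\infty,\ (yx)^\infty,\ z^\infty$ | $(2n,2n,m)$ |
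| Q2 | $1$ | $(x\,y)$ | $x^\infty,\ y^\infty,\ z^\infty$ | $(n,n,2m)$ |
| Q3 | $(x\,y)$ | $(x\,y)$ | $(xy)^\infty,\ (yx)^\infty,\ z^\infty$ | $(2n,2n,2m)$ |
| Q5 | $(x\,y\,z)$ | $(x\,y\,z)$ | $(xzy)^\infty,\ (yxz)^\infty,\ (zyx)^\infty$ | $(3n,3n,3n)$ |

Put $\Phi(s)=(\mathbf e_s,\pi_s)\in\mathbb Z^3\rtimes S_3$, and extend multiplicatively to words, writing $\Phi(w)=(v(w),\pi_w)$. Call $v(w)\in\mathbb N^3$ the *endpoint* of $w$. From
$$\Phi(st)=(\mathbf e_s+\mathbf e_{\pi_s(t)},\ \pi_s\pi_t)$$
one reads off that the two words of each relation have the same image. So $A$ is the direct sum of its $\Phi$-homogeneous components.

Appending a letter $t$ to $w$ adds $\mathbf e_{\pi_w(t)}$ to the endpoint. Thus words correspond bijectively to paths from $0$ with steps $\mathbf e_x,\mathbf e_y,\mathbf e_z$. In particular, every point of $\mathbb N^3$ is an endpoint, and exactly one word has endpoint $j\mathbf e_s$. That word is the prefix of length $j$ of the periodic *axis word* for $s$ shown in the table.

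Choose one word for each endpoint. These words are nonzero and lie in different $\Phi$-components, so they are linearly independent. Since $A$ has Hilbert series $(1-t)^{-3}$, they form a basis. Every word, being $\Phi$-homogeneous, is a multiple of the chosen word with its endpoint. Hence, for words $w,w'$,
$$w\doteq w'\text{ in }A\iff v(w)=v(w'),\tag{3}$$
and pairwise nonproportional words are linearly independent.

Given positive integers $\mathbf n=(n_x,n_y,n_z)$, let $u_s$ be the word with endpoint $n_s\mathbf e_s$. Call $\mathbf n$ *admissible* if
$$\pi_{u_s}=1\quad\text{and}\quad n_{\pi_t(s)}=n_s\qquad\text{for all letters }s,t.$$
The admissible triples are those in the last column of the table.

For admissible $\mathbf n$, let $G(\mathbf n)$ be the maximal grading group modulo the relations $\bar u_x=\bar u_y=\bar u_z=e$. Cyclic shifts of a word have conjugate degrees. So the groups $G(\mathbf n)$ have exactly the presentations in Theorem A, and the $u_s$ are the generators listed there.

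### Each $G(\mathbf n)$ is a dual reflection group

Grade $A$ by $G(\mathbf n)$, and put $L=\bigoplus_s\mathbb Zn_s\mathbf e_s$. We claim that for words $w,w'$,
$$\bar w=\bar w'\iff v(w)\equiv v(w')\pmod L.\tag{4}$$

By admissibility, $\Phi$ induces a homomorphism $G(\mathbf n)\to(\mathbb Z^3/L)\rtimes\langle\pi_x,\pi_y,\pi_z\rangle$. This gives the forward implication.

Conversely, $\pi_{u_s}=1$, so prefixing a word by $u_s$ adds $n_s\mathbf e_s$ to its endpoint. It does not change the degree. Two words with congruent endpoints can therefore be given the same endpoint by such prefixes, and then (3) shows that their degrees agree.

By (4), the degrees of words form a submonoid with $n_xn_yn_z$ elements. Being finite, it is a subgroup, and hence it is all of $G(\mathbf n)$. This gives the stated orders.

Also by (4), $A_e$ has basis $\{u_x^iu_y^ju_z^l\}$. By (3), $u_su_t\doteq u_tu_s$. So $A_e$ is a skew polynomial ring on $u_x,u_y,u_z$, and is regular.

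Finally, apply (4) to $xy,yx$ in type Q1, and to $xz,zx$ in the other types. It shows that $G(\mathbf n)$ is nonabelian, except when $n=1$ in types Q1 and Q2, where it is abelian.

### There are no others

Let $G$ be a nonabelian dual reflection group for one of the four presentations, and put $R=A_e$. The axis words are periodic and $G$ is finite. So the axis word for $s$ has a shortest nonempty prefix $u_s$ lying in $R$. Let $n_s$ be its length. At most one $n_s$ equals $1$, since at most one letter has degree $e$.

Both $R_+$ and $R_+^2$ are spanned by words. So the words in $R_+\setminus R_+^2$, taken up to scalars, form a basis of $R_+/R_+^2$. By Lemma 1(3), there are exactly three of them. Each $u_s$ is one of them, because it is the only word with its endpoint and has no proper nonempty prefix in $R$. Thus the three words are $u_x,u_y,u_z$, and they generate $R$.

Fix a letter $t$. By Lemma 1(1), the rule $tw=\psi(w)t$ defines a graded automorphism $\psi$ of $R$. It sends words to multiples of words, because right multiplication by $t$ keeps nonproportional words nonproportional. It also preserves $R_+^2$, so it permutes the $u_s$ up to scalars. That is,
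$$t\,u_s\doteq u_{s'}\,t$$
for a permutation $s\mapsto s'$ of the letters. Comparing lengths gives $n_{s'}=n_s$, and comparing endpoints gives
$$\mathbf e_t+n_s\mathbf e_{\pi_t(s)}=n_s\mathbf e_{s'}+\mathbf e_{\pi_{u_{s'}}(t)}.\tag{5}$$

If $n_s\ge2$, each side has exactly one coordinate greater than $1$, so $s'=\pi_t(s)$. The permutations $s\mapsto s'$ and $\pi_t$ therefore agree on at least two letters, and hence on all three. Now (5) gives $\pi_{u_{s'}}(t)=t$ for every $s'$. Since $t$ was arbitrary, $\mathbf n=(n_x,n_y,n_z)$ is admissible.

There is thus a surjection $G(\mathbf n)\to G$. Every element of $G(\mathbf n)$ is the degree of a word. If that word has trivial degree in $G$, it is proportional to a product of the $u_s$, so it has trivial degree in $G(\mathbf n)$. Hence $G=G(\mathbf n)$, and Theorem A is proved. ∎

## 6. Completion of Theorem B

Proposition 2 gives the quadratic list. It remains to find the cubic list and to check the converse.

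### The cubic list

Here $ab\ne ba$, so the two letters have distinct degrees, and (R1)–(R3) hold as before.

If $\tau=(x\,y)$, the sixteen words of length four form two rotation orbits, those of $xxxx$ and $xyxy$. The first contains $yxxx$, contradicting (R2). The second contains $yxxy$, forcing $ab=ba$. So $\tau=1$.

The orbits of $xxxy$ and $yyyx$ each force $ab=ba$, as does the presence of both $xxyy$ and $xyxy$. If $xyxy\in T$, then (R3) puts $x^4$ and $y^4$ in $T$. So $\lambda_x=\lambda_y=1$, and rescaling gives
$$\omega=x^4+y^4+q(xyxy+yxyx),$$
which is C4. Otherwise, up to a scalar,
$$\omega=\alpha x^4+\beta y^4+xxyy+\lambda_y\,yxxy+\lambda_y^2\,yyxx+\lambda_x\lambda_y^2\,xyyx,$$
where $(\lambda_x\lambda_y)^2=1$, $\alpha=\lambda_x\alpha$ and $\beta=\lambda_y\beta$. After rescaling and possibly exchanging the letters, this gives C1, C2 or C3, according as none, one or both of $\alpha,\beta$ are nonzero.

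### Regularity

For C1–C4, the displayed elements $\omega$ supply (1). The off-diagonal entries of $M$ are nonzero multiples of $xy$ and $yx$. They vanish together only at $([1:0],[1:0])$ and $([0:1],[0:1])$. Both $x^2$ and $y^2$ occur on the diagonal, so $M$ is nonzero at these points too, and (F2) applies.

For Q5, the element $\omega$ is displayed in Section 4. The $2\times2$ minors of $M$ include nonzero multiples of $x^2$, $y^2$ and $z^2$, so (F2) applies.

Types Q1–Q4 satisfy (2). If $\varepsilon=0$, they are therefore Ore extensions of $\Bbbk\langle x,y\rangle/(F)$, which is isomorphic to a skew polynomial ring. So they are regular.

If $\varepsilon=1$, then $\lambda=1$. Writing $F=\sum F_{st}\,st$, we obtain from (2) the following identity in the free algebra:
$$zr-\sum F_{st}\,\sigma(s)\rho_t=rz+\sum F_{st}\,\rho_s\,t .$$
It supplies (1), because $\sigma$ and $(F_{st})$ are invertible. With $F=F_xx+F_yy$, the matrices $M$ for Q1–Q3 and for Q4 are respectively
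$$\begin{pmatrix}z&0&-\sigma(x)\\0&z&-\sigma(y)\\F_x&F_y&z\end{pmatrix},\qquad\begin{pmatrix}z&-qx&-y\\qy&z&-x\\x&y&z\end{pmatrix}.$$
The first has rank at least 2 where $z\ne0$. Where $z=0$, its last row and last column are nonzero and meet in a zero entry, so it has rank 2. The second has minors $z^2+q^2xy$, $z^2+xy$, $x^2+qyz$ and $y^2-qxz$, which have no common zero since $q^2\ne1$. So (F2) applies in both cases.

### Nonabelian gradings

Type Q5 is graded by $\Delta_1$. For C4, take $a,b$ to be counterclockwise quarter-turns of the plane about distinct points. They do not commute, and $a^4=b^4=(ab)^2=e$. All the other types are graded by $S_3$:

- for Q1 and C1–C3, take $a,b$ to be distinct transpositions, with $c=e$ in Q1;
- for Q2, take $a=b^{-1}$ to be a 3-cycle and $c$ a transposition;
- for Q3 and Q4, take $a,b,c$ to be the three transpositions.

This proves Theorem B. ∎

## References

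[AS] M. Artin and W. Schelter, *Graded algebras of global dimension 3*, Adv. Math. 66 (1987), 171–216.

[ATV1] M. Artin, J. Tate and M. Van den Bergh, *Some algebras associated to automorphisms of elliptic curves*, The Grothendieck Festschrift I, Birkhäuser, 1990, 33–85.

[ATV2] M. Artin, J. Tate and M. Van den Bergh, *Modules over regular algebras of dimension 3*, Invent. Math. 106 (1991), 335–388.

[BR] L. Buzaglo and D. Rogalski, *Dual reflection groups for three-dimensional Artin–Schelter regular algebras*, arXiv:2609.31907.

[CKZ] J. Chen, E. Kirkman and J. J. Zhang, *Rigidity of down-up algebras with respect to finite group coactions*, J. Pure Appl. Algebra 221 (2017); arXiv:1606.08428.

[C1] S. Crawford, *Group coactions on two-dimensional Artin–Schelter regular algebras*, Proc. Amer. Math. Soc. 152 (2024).

[C2] S. Crawford, *Dual reflection groups from solutions to the Yang–Baxter equation*, arXiv:2610.26042.

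[D] P. Dehornoy, *Set-theoretic solutions of the Yang–Baxter equation, RC-calculus, and Garside germs*, Adv. Math. 282 (2015), 93–127.

[ESS] P. Etingof, T. Schedler and A. Soloviev, *Set-theoretical solutions to the quantum Yang–Baxter equation*, Duke Math. J. 100 (1999), 169–209.

[GV] T. Gateva-Ivanova and M. Van den Bergh, *Semigroups of I-type*, J. Algebra 206 (1998), 97–112.

[KKZ] E. Kirkman, J. Kuzmanovich and J. J. Zhang, *Nakayama automorphism and rigidity of dual reflection group coactions*, J. Algebra 487 (2017), 60–92; arXiv:1605.01958.
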